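\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Two Choices with Simple Tabulation under Heavy Load}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the two-choice paradigm, each of $m$ balls is hashed to one bin in each of two tables of $n$ bins, and goes to the less loaded of the two. With fully random hashing, the maximum load exceeds the average by only $\lg\lg n+O(1)$, however large $m$ is. For simple tabulation, Dahlgaard, Knudsen, Rotenberg and Thorup [SODA'16] treated $m=O(n)$ and posed the case $m\gg n$ as an open problem.

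We prove that with simple tabulation and random tie-breaking, the maximum load is at most $m/(2n)+\lg\lg n+O(1)$ for every $m$ and every sequence of keys. This holds in expectation and with probability $1-n^{-1+\eps}$. Outside one explicit collision event, it holds with high probability. We also show that, in contrast to the case $m=O(n)$, ties cannot be left to an adversary, who can force an excess of $\Omega(\log n)$.
\end{abstract}

\section{Introduction}
Suppose that $m$ balls arrive one at a time, and that each is put in the less loaded of two bins. Call the difference between the maximum and the average load the \emph{gap}. For $n$ bins and fully random choices, Azar et al.~\cite{ABKU} bounded the gap by $\lg\lg n+O(1)$ when $m=O(n)$, and Berenbrink et al.~\cite{BCSV} proved the same for all $m$. Both bounds hold with high probability (whp), meaning probability $1-O(n^{-\gamma})$ for any constant $\gamma$.

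If a ball is a key that must be found again, its bins have to come from hash functions. One of the fastest options is simple tabulation~\cite{Zobrist,PT}, which splits a key into $c=O(1)$ characters, looks each up in a random table, and XORs the results. For $m=O(n)$, Dahlgaard, Knudsen, Rotenberg and Thorup~\cite{DKRT} showed that the maximum load is then $O(\log\log n)$ whp and at most $\lg\lg n+O(1)$ in expectation. They also showed that $\lg\lg n+O(1)$ does not hold whp, and they left $m\gg n$ as a major open problem.

\paragraph{Results}
As in~\cite{DKRT}, there are two tables of $n$ bins and two independent simple tabulation functions $h_0,h_1$. The keys are distinct, and their order is arbitrary but fixed in advance. Our main result removes the restriction on $m$.

\begin{theorem}\label{thm:main}
Fix $\eps\in(0,1)$. If $m$ balls are placed using $h_0$ and $h_1$, with ties broken by independent fair coins, then the maximum load is at most
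\[ \frac{m}{2n}+\lg\lg n+O(1) \]
in expectation and with probability at least $1-n^{-1+\eps}$. The constant depends only on $c$ and $\eps$.
\end{theorem}

The coins need not be stored, since a search inspects both bins. We can also say exactly where the failure probability comes from. Let $\rho=\eps/(10c)$, and let $X$ consist of the last $\lceil n2^{\sqrt{\lg n}}\rceil$ keys, or all keys if there are fewer. A character in a given position is \emph{heavy} if more than $n^{1-\rho}$ keys of $X$ have it there. Let $\cG$ be the event that no two keys of $X$ that differ only in heavy characters share a bin.

\begin{theorem}\label{thm:whp}
In the setting of Theorem~\ref{thm:main}, for every $\gamma$ there is a $C$ such that
\[\Pr[\,\cG\text{ holds and the gap exceeds }\lg\lg n+C\,]=O(n^{-\gamma}).\]
In particular, if no character is heavy, then the gap is at most $\lg\lg n+O(1)$ whp.
\end{theorem}

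Some exceptional event is necessary, by the example in~\cite{DKRT}. The results of~\cite{DKRT} allow arbitrary tie-breaking, and for large $m$ that generality is impossible.

\begin{theorem}\label{thm:ties}
Under any tie-breaking rule, the gap is $O(\log^3 n)$ whp for all $m$. For some $m=\Theta(n\log n)$ and every key sequence, there is a rule, depending on the hash values of future keys, for which the expected gap is $\Omega(\log n)$.
\end{theorem}

One question remains open. We do not prove that random tie-breaking gives a gap of $O(\log\log n)$ whp for \emph{every} key sequence. When $\cG$ fails and $m\gg n$, our only bound is that of Theorem~\ref{thm:ties}.

\paragraph{Alternatives}
The closest earlier bound is a remark in~\cite{DKRT}: the expected maximum load is $O(m/n)+\lg\lg n$ if $n\le m=o(n\log n/\log\log n)$. This loses a constant factor on the average load. Aamand, Knudsen and Thorup~\cite{AKT} extended~\cite{DKRT} to $d$ choices, still with $m=O(n)$. The multiple-choice bounds for the hash families of Woelfel~\cite{Woelfel}, Reingold et al.~\cite{RRW} and Chen~\cite{Chen} also concern the lightly loaded case. The analyses for large $m$~\cite{BCSV,PTW,TW} use that the bins of a new ball are independent of the current loads. With simple tabulation, the earlier balls may determine all table entries.

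\paragraph{Techniques}
The process commutes with adding a constant to all loads, so a region of overloaded bins looks locally like a normal one. We therefore do not use witness trees. Instead we dominate the process by one that is regularly raised to a known law. Its \emph{smoothing} stages erase the dependence on the past at negligible cost. Its \emph{draining} stages absorb the excess of the true process, at a cost proportional to the amount absorbed. Both rest on the fact that an extra ball performs a random walk driven by the coins.

Several ingredients are borrowed. The load recursion is the fluid limit of Mitzenmacher~\cite{Mitz}, and the $\ell_1$-contracting coupling appears in Luczak and McDiarmid~\cite{LM}. The extra ball is a second-class particle in the sense of interacting particle systems. The hyperbolic cosine potential is due to Peres, Talwar and Wieder~\cite{PTW}. Burying old balls before a layered induction follows Talwar and Wieder~\cite{TW}, and grouping keys by a rare character follows~\cite{PT}. Our expansion bounds use random signings and non-backtracking walks~\cite{BL,MOP}, and a three-factor product in the spirit of the zig-zag product~\cite{RVW}.

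\paragraph{Structure of the paper}
Section~\ref{sec:prelim} fixes notation and studies an idealized process. Section~\ref{sec:ties} proves Theorem~\ref{thm:ties}, and Section~\ref{sec:main} proves Theorems~\ref{thm:main} and~\ref{thm:whp}. Four structural lemmas about the hash graph are stated where needed and proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}
Throughout, $n$ is a sufficiently large power of two, $N=2n$, and $\log$ is the natural logarithm. Constants may depend on $c$, $\eps$ and $\gamma$. A \emph{round} is $n$ consecutive balls. After $t$ balls, $y_v$ denotes the load of bin $v$ minus $t/N$.

\subsection{Simple Tabulation}
We regard a key as a set of $c$ (position, character) pairs, called characters for short. The values $h_j(\alpha)\in\{0,1\}^{\lg n}$ of the characters are independent and uniform. For a set $d$ of characters, $h_j(d)$ is the XOR of their values, and $x\oplus y$ denotes symmetric difference. Appending keys made of new characters does not affect the earlier balls, so we assume $m\ge n$. Then $n\le|X|\le n^{1+o(1)}$. Put $\delta=\rho/100$.

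Characters that are not heavy are \emph{light}. At most $n^{2\rho}$ characters are heavy, so at most $n^{2c\rho}$ keys of $X$ have no light character. We call these keys heavy too. Two keys are \emph{related} if they share a light character. Let $\cD$ be the family of sets $x\oplus y$, where $x\ne y$ are keys of $X$ with the same light characters. Then $|\cD|\le n^{\eps/2}$, and $\cG$ says that $0\notin h_j(\cD)$ for $j=0,1$. Hence
\begin{equation}\label{eq:G}
\Pr[\neg\cG]\le 2n^{-1+\eps/2}.
\end{equation}
Two bins of table $j$ are \emph{linked} if they are equal or their XOR lies in $h_j(\cD)$. The \emph{hash graph} has the bins as vertices and the balls as edges.

\begin{lemma}\label{lem:known}
\begin{enumerate}
\item[(a)] \cite{PT} For a fixed set of at most $n^{1-\rho}$ keys, whp every bin is hit by $O(1)$ of them.
\item[(b)] \cite[proof of Lemma 5]{DKRT} For every $\gamma$ there is a $C$ such that, with probability $1-O(n^{-\gamma})$, all components of the hash graph of a fixed set of $\lfloor n/C\rfloor$ keys have $O(\log n)$ vertices.
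\item[(c)] \cite{DKRT15} Among $s$ keys, at most $3^cs^2$ quadruples have empty symmetric difference.
\end{enumerate}
\end{lemma}

We use McDiarmid's bounded differences inequality, and the matrix Bernstein and Khintchine inequalities in the following form.

\begin{lemma}[see \cite{Tropp}]\label{lem:matrix}
Let $M_\alpha$ be independent random matrices of dimension $n^{O(1)}$, with $\|M_\alpha\|\le b$ and with $\|\sum\E M_\alpha M_\alpha^\top\|$, $\|\sum\E M_\alpha^\top M_\alpha\|\le V$. Then $\|\sum(M_\alpha-\E M_\alpha)\|=O(\sqrt{V\log n}+b\log n)$ whp. If the $M_\alpha$ are fixed and the $s_\alpha$ are independent random signs, then $\E\|\sum s_\alpha M_\alpha\|=O(\sqrt{V\log n})$.
\end{lemma}

\subsection{Two Choices}
Every ball carries a coin that names the table winning a tie. When a ball joins $u$ and $v$, we call each the \emph{partner} of the other. The new load of $u$ is a nondecreasing function of both old loads. So if two load vectors $L\le L'$ are run with the same balls and coins, then $L\le L'$ persists. The total difference is conserved, and hence the $\ell_1$ distance between any two runs never increases. Adding $1$ to all loads also commutes with the process.

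In particular, if $L'=L+\one_A$ for a set $A$ of bins, then the two runs keep this form, with $|A|$ constant. We call the elements of $A$ \emph{particles}. Consider a single particle at $u$, and call $z=L(u)$ its \emph{level}. Checking the cases gives the following rule for a ball whose other bin has load $\ell$.
\begin{quote}
The level becomes $z+[\ell>z]$, whatever the coin shows. If $\ell\in\{z,z+1\}$, which we call an \emph{opportunity}, then for exactly one outcome of the coin the particle moves to the partner, and its level is then $\ell$. In all other cases it stays.
\end{quote}

We need one elementary inequality. Let $Y,Y'$ be independent and identically distributed with mean $0$ and median $w$, and let $f(y)=\sinh(ay)$ with $a>0$. Then
\begin{equation}\label{eq:sinh}
\E|f(Y)|\le3\,\E|f(Y)-f(w)|\le3\,\E|f(Y)-f(Y')|.
\end{equation}
Indeed, we may assume $w>0$. For $y\le w$ we have $f(w)-f(y)\ge(w-y)f(w)/(2w)$, and $\E(w-Y)^+\ge w$. So $f(w)\le2\E|f(Y)-f(w)|$, which gives the first inequality. The second holds because $f(w)$ is a median of $f(Y)$.

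\subsection{Graph terminology}
The \emph{cone} of a bin $v$ over an interval of balls consists of the walks from $v$ that use balls of the interval in decreasing order of time. The final load of $v$ is determined by the initial loads and the coins in its cone.

The \emph{ideal tree} is the random rooted tree in which, independently, every node has a child along each key of $X$ with probability $1/n$, except along the key leading to its parent. Each edge has its own coin. The size of an ideal cone over $T$ rounds is dominated by a Yule process, and so by a geometric variable of mean $e^{2T}$. It is therefore at most $e^{3T}$, except with probability $\exp(-e^T)$.

The \emph{list} of a bin consists of the keys of $X$ hashing to it. A tree in the hash graph is \emph{generic} if the following hold.
\begin{itemize}
\item Its bins are pairwise unlinked, and their lists have length at most $n^\delta$.
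\item No listed key is heavy or shares a bin with another key related to it.
\item Any two entries of the lists are unrelated, except for the two occurrences of a tree edge.
\end{itemize}

An \emph{exploration} first \emph{opens} a root bin, that is, reads its list. It then repeatedly picks a listed key and opens its other bin. It records the outcome as a tree $\cT$ labelled by keys, chooses its next key by looking at $\cT$, and opens at most $n^\delta$ nodes. Some keys, or the root, may be declared \emph{lost}. Below them the exploration continues in a fresh ideal tree instead of the hash graph.

\begin{lemma}\label{lem:explore}
Condition on values of the heavy characters for which $\cG$ holds. Losses can be declared so that every exploration has the following properties.
\begin{enumerate}
\item[(a)] The law of $\cT$ has density at most $1+n^{-\delta}$ with respect to its law in the ideal tree.
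\item[(b)] Whp there are $O(1)$ losses. For a uniformly random root, there are none with probability $1-n^{-\delta}$.
\item[(c)] The bins opened in the hash graph form a generic tree. Conversely, nothing is lost as long as the bins that we ask to open form a generic tree.
\end{enumerate}
We may instead start from $k=O(1)$ independent uniform keys of $X$, give their light characters arbitrary values under one $h_i$, and begin by opening their bins in table $1-i$. Then (a) holds, whp the number of losses is at most a constant independent of $k$, and every tree of opened bins that avoids these first $k$ bins is generic.
\end{lemma}

\subsection{The ideal process}
Give the nodes of an ideal cone independent initial loads of law $\mu_0$. Let $\mu_t$ be the law of the root's load $Y_t$ after $t$ balls, with mean $\bar\mu_t$ and tail $p_t(\ell)=\Pr[Y_t\ge\ell]$. At each ball the root meets, with probability $1/n$, an independent partner of law $\mu_t$. Hence
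\begin{equation}\label{eq:rec}
p_{t+1}(\ell)=p_t(\ell)+\frac{p_t(\ell-1)^2-p_t(\ell)^2}{N},\qquad
\E(Y_{t+1}-\ell)^+=\E(Y_t-\ell)^++\frac{p_t(\ell)^2}{N},
\end{equation}
and $\bar\mu_t=\bar\mu_0+t/N$. Let $a=1/40$ and $\Gamma(\mu_t)=\E\cosh(a(Y_t-\bar\mu_t))$. In the next two lemmas we assume $\Gamma(\mu_0)\le4$.

\begin{lemma}\label{lem:ideal}
We have $\Gamma(\mu_{t+1})-2\le(1-\frac a{12N})(\Gamma(\mu_t)-2)$. Moreover, there is a constant $C$ such that if $Y_0\le H_0$, then $p_t(\ell_0+i)\le2^{-2^i}$ for all $i\ge0$, where $\ell_0=\max\{H_0,\lceil\bar\mu_t\rceil+C\}$.
\end{lemma}
\begin{proof}
Let $Y,Y'$ be independent copies of $Y_t-\bar\mu_t$, let $f(y)=\sinh(ay)$, and write $\Gamma=\Gamma(\mu_t)$. One step moves mass $1/N$, distributed as $\min(Y,Y')$, up by one, and it raises the mean by $1/N$. By Taylor's formula and~\eqref{eq:sinh}, $N$ times the increase of $\Gamma$ is at most
\[
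-\tfrac a2\E|f(Y)-f(Y')|+3a^2\Gamma\le-\tfrac a6(\Gamma-1)+3a^2\Gamma\le\tfrac a{12}(2-\Gamma).
\]
For the tail bound, choose $C$ with $8e^{-aC}\le a$. Then $p_s(\ell_0)\le x_0e^{-a(t-s)/N}$ for all $s\le t$, where $x_0=a$. For $\ell\ge H_0$, \eqref{eq:rec} gives $p_s(\ell+1)\le\sum_{r<s}p_r(\ell)^2/N$. By induction, $p_s(\ell_0+i)\le x_ie^{-a(t-s)/N}$ with $x_{i+1}=x_i^2/(2a)$.
\end{proof}

The level of a particle follows the \emph{level chain} $z_t$. At each ball, with probability $1/n$, it meets a partner whose load $\ell$ has law $\mu_t$, and it becomes $z_t+[\ell>z_t]$. A meeting with $\ell=z_t$ is a \emph{tie}. Put $D_t(z)=\E|Y_t-z|$.

\begin{lemma}\label{lem:ties}
There are constants $\kappa>0$ and $0<\eta\le a/2$ such that $\E e^{\eta D_t(z_t)}\le e^{\eta D_0(z_0)}+O(1)$, and such that the number $J$ of ties in $T$ rounds satisfies
\[\E2^{-J}\le\exp\bigl(\eta D_0(z_0)+2\eta d-\kappa T\bigr).\]
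The latter holds even if, at $d$ prescribed balls, the step is replaced by an increase of $0$ or $1$ that is independent of later meetings.
\end{lemma}
\begin{proof}
Write $z=z_t$, $p=p_t(z+1)$ and $\pi=\mu_t(z)$. By~\eqref{eq:rec}, $D_{t+1}(z)-D_t(z)=((p+\pi)^2-\frac12)/n$. Also $D_t(z+1)-D_t(z)=1-2p$. So $n$ times the drift of $D_t(z_t)$ is, up to $O(1/n)$,
\[
(p+\pi)^2-\tfrac12+p(1-2p)\le p-p^2-\tfrac12+2\pi\le-\tfrac14+2\pi .
\]
A tie has probability $\pi/n$. Thus $D_t(z_t)$ minus twice the number of ties has drift at most $-1/(4n)+O(n^{-2})$. Its increments are bounded and have second moment $O(1/n)$. For small $\eta$, its exponential moment therefore shrinks by a factor $1-\eta/(5n)$ per ball, while a replaced step costs a factor of at most $e^{2\eta}$. This gives the second claim.

Since $\Gamma(\mu_t)\le4$, we have $\pi\le1/16$ once $D_t(z)$ exceeds a constant. Then $D_t(z_t)$ itself has negative drift, so $\E e^{\eta D_{t+1}(z_{t+1})}\le(1-\frac\eta{10n})\E e^{\eta D_t(z_t)}+O(1/n)$. This gives the first claim.
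\end{proof}

\section{Maximum load with arbitrary tie-breaking}\label{sec:ties}
Here we prove Theorem~\ref{thm:ties}, beginning with its negative half.

\begin{observation}
For $m=\lfloor\delta n\log n/4\rfloor$ and any keys, some tie-breaking rule has expected gap $\Omega(\log n)$.
\end{observation}
\begin{proof}
Pick a uniform bin $v$, and break all ties in its cone towards $v$. In the ideal cone, every node then wins its ties against its children. Let $Y,Y',Y''$ be independent copies of the root's load after $t$ balls, and let $q_t=\Pr[Y=Y']$. The mean grows by $(1+q_t)/N$ in the next step. Up to $O(n^{-2})$, the quantity $\E|Y-Y''|$ grows by
\[
\tfrac2n\,\E\bigl[[Y\le Y']\,([Y\ge Y'']-[Y<Y''])\bigr]\le\tfrac2n\bigl(\tfrac16-\tfrac13+4q_t\bigr).
\]
To see this, order equal values at random, which matters with probability at most $2q_t$. Since $\E|Y-Y''|\ge0$, we get $\sum_tq_t\ge m/25$. So the expected final load is at least $\frac{26}{25}m/N$.

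Truncating the load at $\log^2n$ changes this expectation by $o(1)$. By~\eqref{eq:G} and Lemma~\ref{lem:explore}, the real and ideal cones are at total variation distance $n^{-\Omega(1)}$, and the claim follows.
\end{proof}

Call an interval of $K$ rounds \emph{balanced} if all its degrees are within $K/100$ of $K$, and its $n\times n$ matrix of edge counts is within $K/100$ in operator norm of the matrix with all entries $K/n$.

\begin{lemma}\label{lem:balanced}
A fixed interval of $K$ rounds is balanced with probability $1-O(n^8/K^2)$. If $K=\lceil\log^2n\rceil$, it is balanced whp.
\end{lemma}

The next lemma completes the proof of Theorem~\ref{thm:ties}.

\begin{lemma}\label{lem:coarse}
For any tie-breaking and any fixed time, $\Lambda=\max_v|y_v|$ is $O(\log^3n)$ whp, and $\Pr[\Lambda>x]=O(n^{12}/x^2)$ for all $x>0$.
\end{lemma}
\begin{proof}
Consider a balanced interval of $K$ rounds. For a small constant $b$, let $\Phi=\sum_v\cosh(by_v/K)$ and $f_v=\sinh(by_v/K)$ at its start. Every set $S$ of at most $n$ bins is left by at least $0.48K|S|$ edges. Integrating over the level sets of $f$ and using~\eqref{eq:sinh} gives $\sum_{uv}|f_u-f_v|\ge0.16K\sum_v|f_v|$, where the first sum is over the balls.

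Loads change by at most $1.01K$ during the interval. So the value of $f$ at the bin chosen by a ball $uv$ is at most $\min(f_u,f_v)+O(b)(\cosh(by_u/K)+\cosh(by_v/K))$. By Taylor's formula, $\Phi$ increases by at most
\[
\frac bK\Bigl(\sum_v\frac{\deg v-K}2f_v-\frac12\sum_{uv}|f_u-f_v|\Bigr)+O(b^2)\Phi\le-\frac b{20}\Phi+bN .
\]
Thus balanced intervals contract $\Phi$ geometrically towards $O(N)$, and $\Phi=O(N)$ implies $\Lambda=O(K\log n)$.

Going backwards from the given time, cut the sequence into segments, the $i$th consisting of $n^2$ intervals of $2^iK$ rounds ($i\ge0$). The earliest segment may be shorter and end with a partial interval. All complete intervals are balanced with probability $1-O(n^{10}/K^2)$. In that case, induction forwards in time shows that segment $i$ ends with $\Lambda=O(2^iKn)$. This proves the tail bound.

Finally, take $K=\lceil\log^2n\rceil$ and go back $n^{\gamma+7}$ intervals. With probability $1-O(n^{-\gamma})$, we have $\Lambda\le n^{\gamma+6}$ at that time and all these intervals are balanced. Then $\Phi=O(N)$ at the end. If there are not that many balls, start at time $0$ and pad the last interval.
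\end{proof}

\section{Maximum load with random tie-breaking}\label{sec:main}
We now prove Theorems~\ref{thm:main} and~\ref{thm:whp}. From here on, ``whp'' means that the probability that $\cG$ holds and the claim fails is $O(n^{-\gamma})$ for any $\gamma$. The parameters are a small constant $\theta>0$ and
\begin{gather*}
B=\lceil\log^{0.1}n\rceil,\qquad R=\lceil\log^{0.2}n\rceil,\qquad T=\lceil\log^{0.4}n\rceil,\\
\lambda=\exp(-\log^{0.3}n),\qquad G=\lceil\log^4n\rceil,\qquad\Delta=\log^{-6}n .
\end{gather*}
We only look at the \emph{final period}, which consists of the last $\lceil\exp(\log^{0.35}n)\rceil$ rounds. Its keys belong to $X$. By Lemma~\ref{lem:coarse}, whp $|y_v|<G$ throughout it.

\subsection{A good starting time}

\begin{lemma}\label{lem:mixing}
There is a constant $K_0$ such that the following holds whp. For every interval of $K$ rounds in $X$ with $K_0\le K\le G$, and every set $S$ of $\sigma N$ bins, at most $Kn(\sigma-\frac12\sigma(1-\sigma)+K^{-4})$ balls of the interval have both bins in $S$.
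\end{lemma}

\begin{lemma}\label{lem:start}
Whp, $\sum_vy_v^2=O(N)$ at the end of one of the first $G^4$ rounds of the final period.
\end{lemma}
\begin{proof}
At the end of round $t$, let $\sigma_t(j)$ be the fraction of bins with $y_v>j$, and let $W_t=\frac1N\sum_v(y_v-j)^+$. In the next round, the growth of the average lowers $W_t$ by at least $\sigma_t(j+1)/2$. A ball raises it by at most $1/N$, and only if both its bins have load above the new average plus $j-1$. Over $K$ rounds, all such balls have both bins in the set counted by $\sigma=\sigma_{t+K}(j-K)$. By Lemma~\ref{lem:mixing},
\[
W_{t+K}-W_t+\frac12\sum_{s=t}^{t+K-1}\sigma_s(j+1)\le\frac K2\Bigl(\sigma-\frac{\sigma(1-\sigma)}2+K^{-4}\Bigr).
\]
Write $\langle\cdot\rangle$ for the average over $t=1,\dots,G^4$, and put $i=j-K$. For $|i|\le G$ we obtain
\[
\langle\sigma(i)(1-\sigma(i))\rangle\le2\langle\sigma(i)-\sigma(i+K+1)\rangle+2K^{-4}+O(G^{-3}).
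\]
Choose $K=K(i)=K_0+\lfloor|i|/200\rfloor$, multiply by $|i|$, and sum over the integers $|i|\le G$. Let $V=\langle\frac1N\sum_vy_v^2\rangle$.

On the left, $\sigma(i)(1-\sigma(i))$ is the probability that $y_u\le i<y_v$ for two independent uniform bins. The absolute values of $d$ consecutive integers sum to at least $(d^2-1)/4$, so the left side is at least $(V-1)/4$. On the right, a bin $v$ contributes $|i|$ for each $i$ with $i<y_v\le i+K(i)+1$, in total at most $y_v^2/100+O(1)$. So the right side is at most $V/50+O(1)$, and $V=O(1)$.
\end{proof}

\subsection{A dominating process}
Fix a starting time $t_0$. From then on we run a second process $Z$ with the same balls and coins, starting with all loads equal to $\lceil t_0/N\rceil$. Time is cut into \emph{cycles}, each a \emph{smoothing stage} of $T$ rounds followed by a \emph{draining stage} of $82R$ rounds. After the last cycle comes a final stage of at most $3T$ rounds, which has at least $T$ rounds unless there are no cycles.

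Each stage starts with a deterministic law $\mu$ and a \emph{ceiling} $H_0$, such that
\begin{equation}\label{eq:inv}
\Gamma(\mu)\le3,\qquad H_0\le\bar\mu+B+2,\qquad\text{and both $\mu$ and $Z$ are bounded above by $H_0$.}
\end{equation}
Initially $\mu$ is the point mass at $H_0=\lceil t_0/N\rceil$. Let $\mu^+$ be the law obtained from $\mu$ by~\eqref{eq:rec} at the end of the stage. The next ceiling is $H=\lceil\bar\mu^+\rceil+B$.

The \emph{domain} of a bin in a smoothing stage is its cone over the stage. In a draining stage, it also includes all bins within distance $82$ of the cone in the graph of the stage. A bin is \emph{clean} if its domain induces a generic tree with at most $n^\delta$ bins.

At the end of each stage of a cycle we \emph{raise} $Z$. An unclean bin is set to $H$. A clean bin $v$ has a \emph{target} law $b_v$ on $(-\infty,H]$, defined below, and we write $b_v(\ell)$ for its tail. In a smoothing stage, $b_v$ depends only on the cone of $v$. In a draining stage, it also depends on the lists and the initial values of $Z$ in the cone.

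Conditionally on $h_0,h_1$ and on everything before the stage, we replace $Z(v)$ by a sample from $b_v$, using only the outcome at $v$ and private randomness. If $b_v$ dominates the conditional law of $\min(Z(v),H)$, we couple the sample to be at least $\min(Z(v),H)$. If not, we sample independently and declare an \emph{error}. We also declare an error if some $Z(v)\ge H$ before raising. Without errors, raising decreases no load.

The next law $\mu'$ is the law of the raised root when the stage is run in the ideal tree, with independent initial loads of law $\mu$ and with the root treated as clean. It will dominate $\mu^+$ truncated at $H$. We call the difference of these two means the \emph{cost} of the stage. All costs will be $O(\lambda)$. By Lemma~\ref{lem:ideal}, $\Gamma(\mu^+)\le2+o(1)$. Truncating and raising change the mean by $o(1)$ and add at most $O(\lambda e^{aB})+o(1)=o(1)$ to $\Gamma$. So~\eqref{eq:inv} is maintained.

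The \emph{history} of a bin at the start of a stage is its domain in the previous stage. If that was a draining stage, the history also includes the domains, in the smoothing stage before it, of the bins in its cone.

Suppose that an exploration opens a cone of the current stage and then the histories of its nodes. In the ideal tree this involves $n^{o(1)}$ nodes whp. Consider the nodes whose histories are generic trees, reached and opened without loss. These histories are disjoint, and the bins whose domains they contain are clean. So, given the hash functions, the loads of these nodes are independent, with the laws that the raising rules compute from their histories. For the other nodes, draw independent samples by applying the same rules to $\cT$. In the ideal tree, the resulting loads are independent with law $\mu$, and independent of the current cone. By Lemma~\ref{lem:explore}, we have therefore constructed initial loads $Y^*$ with the following property.
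\begin{quote}
$(*)$\quad The explored cone together with $Y^*$ has density at most $2$ with respect to the ideal cone with independent loads of law $\mu$. Moreover, $Y^*=Z$ at every node whose history is generic and unaffected by losses.
\end{quote}

\begin{lemma}\label{lem:max}
At the end of every stage, before raising, whp $\max_vZ(v)\le\bar\mu^++\lg\lg n+O(1)<H$.
\end{lemma}
\begin{proof}
By~\eqref{eq:inv} and the length of the stage, $H_0\le\bar\mu^++1$. By Lemma~\ref{lem:ideal}, there is an $\ell=\bar\mu^++\lg\lg n+O(1)$ such that $\mu^+$, and hence every earlier law in the stage, has tail at most $n^{-\gamma-2}$ at $\ell$. Let $k$ be a constant exceeding the bound on the losses in Lemma~\ref{lem:explore}.

By Lemma~\ref{lem:known}(a) and $\cG$, whp every list contains at most one heavy key and $O(1)$ keys with any given light character. Suppose that $Z(v)>\ell+k'$ for a large enough constant $k'$. Among the last $k'$ balls placed in $v$ there are then $k$ pairwise unrelated keys that are not heavy. Each has a partner $u$ of load above $\ell$. In turn, each such $u$ has earlier in the stage met a partner $u'$ of load at least $\ell$.

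A fixed $k$-tuple of this kind hashes to $v$ with probability $n^{-k}$. So the expected number of offending tuples is at most $(|X|/n)^k=n^{o(1)}$ times the probability of the above event for a random tuple conditioned to hash to $v$. Explore from this tuple, opening the cones of the bins $u$ and the histories of their nodes. Whp one of the $k$ branches has no loss. In that branch, $u'$ has the load computed from $Y^*$, because its cone and their histories avoid $u$. By $(*)$, some child $u'$ of one of the $k$ first nodes has such a load of at least $\ell$ with probability $O(Tn^{-\gamma-2})$. A union bound over bins and stages finishes the proof.
\end{proof}

\subsection{Smoothing}
Call a node of the cone \emph{slow} if its depth is at most $\lfloor\theta T\rfloor$, and \emph{fast} otherwise. Put $\tau=2^{-\lfloor\theta T\rfloor}$ and $\beta=\tau^{1/3}$. For loads $Y\le H_0$ on the fast nodes, let $F_\ell(Y)$ be the probability that the root ends with load at least $\ell$ when all slow nodes start at $H_0$. Let the $Y'_w$ be independent with law $(1-\beta)\mu+\beta\delta_{H_0}$, where $\delta_{H_0}$ is a point mass. The target is
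\[ b_v(\ell)=\min\{1,\ \E F_\ell(Y')+2\beta\}\qquad(\ell\le H). \]

\begin{lemma}\label{lem:smooth}
A smoothing stage costs $e^{-\Omega(T)}$, and whp it causes no error.
\end{lemma}
\begin{proof}
\textbf{Errors.} Changing the initial load of a fast node changes the load of its parent, just after they meet, by at most one. The resulting particle needs $\lfloor\theta T\rfloor$ further moves to reach the root, each of conditional probability at most $1/2$. So one coordinate changes the nondecreasing function $F_\ell$ by at most $\tau$, whatever the other coordinates are.

Fix the cone, and let the $Y_w$ be independent with law $\mu$. Number the fast nodes, and let $M_i$ be the conditional expectation of $F_\ell(Y_1,\dots,Y_i,Y'_{i+1},\dots)$ given $Y_1,\dots,Y_i$. Let $D\in[0,\tau]$ be the amount by which $M_i$ would grow if $Y_i$ were replaced by $H_0$. Given $Y_1,\dots,Y_{i-1}$, we have $M_i-M_{i-1}=(1-\beta)\E D-D$. For $s=2\beta/\tau$,
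\[
\E e^{s(M_i-M_{i-1})}\le\exp\bigl(-s\beta\,\E D+\tfrac12s^2\tau\,\E D\bigr)=1 .
\]
Hence $\Pr[F_\ell(Y)>\E F_\ell(Y')+\beta]\le\exp(-2\beta^2/\tau)=n^{-\omega(1)}$.

Now explore the cone of a bin $v$, and then the histories. If $v$ is clean, nothing is lost in the cone, so whp $Z$ and $Y^*$ differ at $O(1)$ nodes. By $(*)$, whp $F_\ell(Z)\le\E F_\ell(Y')+\beta+O(\tau)$ for all $n^{o(1)}$ relevant values of $\ell$. By monotonicity, $b_v$ then dominates the conditional law of $\min(Z(v),H)$. The other kind of error is excluded by Lemma~\ref{lem:max}.

\textbf{Cost.} By the exponential lower tail of $\mu^+$, the term $2\beta$ costs $O(\beta T)$. Replacing $\mu$ by the mixture adds $O(\beta B)$ to the initial mean, and hence to the final mean, and it keeps $\Gamma\le4$. So let all nodes start with the mixture. It remains to bound the effect of lifting the slow nodes to $H_0$.

Lift them one unit at a time, visiting a node before its children and the children in increasing order of time. Lifting a node $w$ of depth $d$ from $z$ to $z+1$ creates a particle, which matters only if it follows the path to the root and stays there. The partners that it meets off this path belong to subtrees not yet visited. Given the labels of the path, its level is therefore a level chain with $d$ replaced steps. The particle must stay at each of its $J$ ties, so it succeeds with probability at most $\E2^{-J}$. The expected number of nodes at depth $d$ is at most $T^d/d!$. By Lemma~\ref{lem:ties}, the total effect is at most
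\[
\sum_{d\le\theta T}\frac{T^d}{d!}\sum_{z<H_0}\Pr[Y'_w\le z]\,e^{\eta D_0(z)+2\eta d-\kappa T}\le(e/\theta)^{\theta T}e^{O(B)+2\eta\theta T-\kappa T}.
\]
This is $e^{-\Omega(T)}$ when $\theta$ is small enough.
\end{proof}

\subsection{Draining}
On top of $Z$ we carry a set $A$ of particles, which evolves as the difference between the runs from $Z+\one_A$ and from $Z$. A draining stage has a parameter $\sigma$ with $\Delta\le\sigma=O(1)$. Its purpose is to raise $Z$ underneath some particles, which can then be removed without decreasing $Z+\one_A$.

Split the stage into $82$ intervals of $R$ rounds. A bin is \emph{crowded} if it meets more than $2R$ balls in one of them. A \emph{route} is a walk whose $i$th ball lies in the $i$th interval. It is \emph{good} if it visits no crowded bin and the bins within distance $82$ of it, in the graph of the stage, induce a generic tree. Let $r_A(u)$ be $R^{-81}$ times the number of good routes of length $81$ from $A$ to $u$.

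\begin{lemma}\label{lem:spread}
There is a constant $C_1$ such that whp, for all sets $A$ and all $\sigma\ge\max\{\Delta,|A|/N\}$,
\[\sum_u(r_A(u)-C_1\sigma)^+=O(|A|/\log n).\]
\end{lemma}

Condition on the hash functions and on the state at the start of the stage. A \emph{guided particle} from $w$ is a single particle on top of $Z$, steered as follows. For each interval we draw an independent uniform $i\in\{1,\dots,\lfloor\theta R\rfloor\}$. We overrule the coins at the particle's opportunities in that interval, so that it moves at the $i$th opportunity and at no other. The particle \emph{fails} if it is ever at a crowded bin, or if an interval ends without a move. After failure no coins are overruled. Let $\varphi_v(\ell)$ be the sum, over all bins $w$, of the probability that the guided particle from $w$ fails and ends at $v$ with level $\ell$.

For a ball $e$ at $v$ in the last interval, take the load of $v$ just before $e$ as a level $z$. Update it by $z\mapsto z+[\ell>z]$ for each later partner of $v$, where $\ell$ is that partner's load. Let $\nu_{v,e}$ be the law of the result. With a constant $C_2$ chosen below, put
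\[
g_v(\ell)=\lambda\Bigl(\varphi_v(\ell)+\frac{C_2\sigma}R\sum_e\nu_{v,e}(\ell)\Bigr).
\]
If $q_v$ is the conditional tail of $Z(v)$ at the end of the stage, the target is
\[
b_v(\ell)=\min\Bigl\{1,\ \min_{\ell'\le\ell}\bigl(q_v(\ell')+g_v(\ell'-1)\bigr)\Bigr\}\qquad(\ell\le H).
\]
It depends only on the cone, its lists and its initial loads, and not on $A$.

We reach this law in two steps. Let $P_v(\ell)$ be the conditional probability that the stage ends with $Z(v)=\ell$ and a particle at $v$. When this happens at a clean bin, with probability $\min\{1,g_v(\ell)/P_v(\ell)\}$ we add one to $Z(v)$ and remove the particle. The resulting tail is nonincreasing and at most $q_v(\ell)+g_v(\ell-1)$. After truncation at $H$ it is therefore dominated by $b_v$, and we raise it to $b_v$. Particles at unclean bins are always removed. In an \emph{idle} stage we take $g_v=0$, which has cost $0$.

\begin{lemma}\label{lem:drain}
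A draining stage costs $O(\lambda\sigma)$. Whp the hash functions are such that, from any state with $|A|\le\sigma N$, the expected number of particles removed is at least $\lambda|A|/2$. The number removed is within $n^{2/3}$ of its expectation whp.
\end{lemma}
\begin{proof}
\textbf{Cost.} The cost is at most $\E\sum_\ell g_v(\ell)$ in the ideal tree, to which the terms $\nu_{v,e}$ contribute $C_2\lambda\sigma$. The ideal tree, conditioned on containing a path from the root with given labels, looks the same from the other end of that path. Summing over paths, $\E\sum_\ell\varphi_v(\ell)$ equals the probability that a guided particle started at the root fails.

Some bin within distance $82$ of the root is crowded with probability $R^{O(1)}e^{-R/4}$. The level of the particle is a level chain with $z_0$ of law $\mu$. By both parts of Lemma~\ref{lem:ties}, a given interval has fewer than $\theta R$ ties with probability $O(2^{\theta R}e^{-\kappa R})$. So the failure probability is $e^{-\Omega(R)}\le\sigma$.

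\textbf{Removal.} Let $Q_v(\ell)$ be the sum, over $w\in A$, of the probability that the guided particle from $w$ ends at $v$ with level $\ell$. The total mass of $Q$ is $|A|$. A guided particle overrules $O(R)$ coins, so each term is at most $2^{O(R)}$ times the corresponding probability for an unguided single particle. By monotonicity, that probability is at most $P_v(\ell)$. Applying Lemma~\ref{lem:known}(b) to $O(R)$ consecutive blocks of balls shows that whp every cone contains $(\log n)^{O(R)}$ bins. This bounds the number of nonzero terms, so
\[P_v(\ell)\ge\lambda Q_v(\ell).\]
The expected number of removals is therefore at least $\lambda$ times the mass of $Q$ that is \emph{covered}. Here all mass at unclean bins is covered, and at a clean bin the covered mass is $\min\{Q_v(\ell),g_v(\ell)/\lambda\}$.

Let $v$ be clean. The mass of failed particles at $v$ is covered by $\varphi_v$. A particle that does not fail follows a good route of length $81$ to some $u$, and then a ball $e=uv$ of the last interval. Given the original coins, at most one choice of the $82$ indices produces this walk. Since the cone is a tree, the final level is then the variable whose law is $\nu_{v,e}$. So the mass arriving through $e$ at level $\ell$ is at most
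\[
\lfloor\theta R\rfloor^{-82}R^{81}r_A(u)\nu_{v,e}(\ell)\le\frac{C_3}Rr_A(u)\nu_{v,e}(\ell)
\]
for a constant $C_3$. Take $C_2=C_1C_3$. A bin $u$ with $r_A(u)>0$ meets at most $2R$ balls in the last interval. So the uncovered mass is at most $2C_3\sum_u(r_A(u)-C_1\sigma)^+$, which is at most $|A|/2$ by Lemma~\ref{lem:spread}.

\textbf{Concentration.} Flipping one coin changes each of the final vectors $Z$ and $Z+\one_A$ by at most $2$ in $\ell_1$. So the number removed is a function of $O(nR)$ coins and private random variables, each of which changes it by at most $4$. McDiarmid's inequality applies.
\end{proof}

\subsection{Completing the proof}
\begin{proof}[Proof of Theorem~\ref{thm:whp}]
If $m$ is at most the length of the final period, take $t_0=0$ and let all draining stages be idle. Then $Z$ dominates the true loads unless there is an error.

Otherwise, by Lemma~\ref{lem:start}, whp one of $G^4$ fixed times $t_0$ has $\sum_vy_v^2\le CN$ and $\max_v y_v<G$. We treat each candidate $t_0$ separately and take a union bound. For $0\le i\le G$, let $L^{(i)}$ be the process started at time $t_0$ from the true loads truncated at $\lceil t_0/N\rceil+i$. Then $L^{(G)}$ is the true process, and $L^{(0)}\le Z$. At all times, $L^{(i)}-L^{(i-1)}$ is the indicator of a set of at most $CN/i^2$ bins.

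We handle $i=1,\dots,G$ in turn. Suppose that $L^{(i-1)}\le Z$ at the start of a cycle, and let $A$ be the set where $L^{(i)}\ne L^{(i-1)}$. Then $L^{(i)}\le Z+\one_A$, and this persists unless there is an error. Start with $\sigma=\max\{\Delta,C/i^2\}$, so that $|A|\le\sigma N$.

While $\sigma>\Delta$, run $\lceil4/\lambda\rceil$ cycles with parameter $\sigma$, and then replace $\sigma$ by $\max\{\Delta,\sigma/2\}$. As long as $|A|>\sigma N/2$, each cycle removes at least $\lambda\sigma N/8$ particles whp, by Lemma~\ref{lem:drain}. So $|A|\le\sigma N$ is maintained. Then run $O(\log n/\lambda)$ cycles with $\sigma=\Delta$. Each multiplies $\E|A|$ by at most $1-\lambda/2$, so whp $A$ becomes empty and $L^{(i)}\le Z$.

The draining stages for $i$ cost $O(1/i^2+\Delta\log n)$, which sums to $O(1)$ over $i\le G$. All values of $i$ together use $\exp(O(\log^{0.3}n))$ rounds, which fit in the final period. The remaining draining stages are idle.

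In both cases, the smoothing stages cost $\exp(\log^{0.35}n)e^{-\Omega(T)}=o(1)$ in total, and whp there is no error. So $\bar\mu^+\le m/N+O(1)$ in the final stage, and $Z$ dominates the true loads. Lemma~\ref{lem:max} gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The probability bound follows from Theorem~\ref{thm:whp} and~\eqref{eq:G}. On the exceptional event, gaps up to $G$ contribute at most $Gn^{-1+\eps}=o(1)$ to the expectation. By Lemma~\ref{lem:coarse} with $\gamma=14$, larger gaps contribute $O(n^{13}n^{-14}+\int_{n^{13}}^\infty n^{12}x^{-2}\,dx)=o(1)$.
\end{proof}

\section{Proofs of structural lemmas}\label{sec:lemmaproofs}\label{sec:proofs}
It remains to prove Lemmas~\ref{lem:explore}, \ref{lem:balanced}, \ref{lem:mixing} and~\ref{lem:spread}.

\begin{proof}[Proof of Lemma~\ref{lem:explore}]
We learn about the hash functions by \emph{revealing} values of characters, and by \emph{tests} of the form ``is $h_j(d)=z$?''. After a positive test we reveal $h_j$ on all of $d$. The heavy values are revealed from the start. Given what we have learnt, $h_0$ and $h_1$ are independent, and the unrevealed values are uniform subject to the failed tests. A key is \emph{tainted} if one of its light characters lies in a key already found or has been revealed under some $h_j$.

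To open the bin of a listed key $x$ in table $j$, reveal $h_j$ on $x$ to obtain the bin $v$. Then test $h_j(y)=v$ for every other $y\in X$ in turn. Each key $y$ that is found is \emph{screened}: we test $h_i(y\oplus y')=0$ for $i=0,1$ and all other keys $y'$ related to $y$. The step \emph{aborts} as soon as one of the following happens:
\begin{itemize}
\item $v$ is linked to a bin obtained earlier;
\item the test $h_j(y)=v$ is positive for a heavy or tainted key $y$;
\item a screening test is positive;
\item the list exceeds $n^\delta$ keys.
\end{itemize}
In that case $x$ is lost. If a positive test caused the abort, we also lose every key, listed but not yet followed, that shares a light character with that test. There are at most $2c$ of these, since listed keys are unrelated. The root is opened in the same way. Thus, whenever we follow $x$ into table $j$, its light characters are unrevealed under $h_j$. Part (c) is immediate.

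Put $\zeta=n^{-0.9\rho}$. We open at most $n^\delta$ bins and find $O(n^{2\delta})$ keys. So each of the following is at most $\zeta n^{1-\delta}$: the number of tainted or heavy keys, the number of failed tests involving a given light character, and the number of failed tests involving a tainted key. In particular, given all other values, an unrevealed value is uniform on at least $(1-\zeta)n$ possibilities. We use three facts.
\begin{enumerate}
\item[(U1)] If $d$ has a character unrevealed under $h_j$, then $\Pr[h_j(d)=z]\le(1+2\zeta)/n$.
\item[(U2)] Two such events hold together with probability at most $4/n^2$, provided that they concern different tables or different sets of unrevealed characters.
\item[(U3)] Given $d$, $j$ and $z$, there is at most one untainted key $y$ for which $d\oplus y$ is fully revealed under $h_j$ and has value $z$.
\end{enumerate}
For (U2), condition on everything except a value that occurs in only one of the events. For (U3), two such keys would have the same light characters and the same bin, contradicting $\cG$.

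\textbf{Aborts.} By (U1), $v$ is linked to an earlier bin with probability $O(n^{\delta+\eps/2-1})$, and the list is too long with negligible probability.

A tainted or heavy key $y$ hits $v$ if $h_j(x\oplus y)=0$. Either (U1) applies, or $y$ contains all light characters of $x$ and was ruled out when $x$ was screened. So these keys contribute $O(\zeta)$.

It remains to consider an untainted key $y$ that is not heavy, hits $v$, and has $h_i(y\oplus y')=0$ for a related $y'$. There are $O(|X|n^{1-\rho})$ such pairs. If $y\oplus y'$ has a character unrevealed under $h_i$, then (U2) applies, because a light character shared by $y$ and $y'$ lies in $x\oplus y$ but not in $y\oplus y'$. Otherwise $y'$ is tainted, by $\cG$. Then (U3) leaves at most $2\zeta n$ possible keys $y$, and (U1) applies to each.

So, given the past, a step aborts with probability at most $n^{-\rho/2}$. The same holds for the root, unless it is one of the $O(n^{2c\rho})$ bins hit by a heavy key. Hence $s$ further aborts have probability at most $n^{(\delta-\rho/2)s}$, which proves (b).

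\textbf{Density.} Suppose that we test an untainted key $y$ with a light character $\alpha$. The test is positive with probability at least $1/n$ times the probability that the required value of $h_j(\alpha)$ is not excluded. It is excluded only if $h_j(d\oplus y)=z\oplus v$ for some failed test $(d,z)$ with $\alpha\in d$. Tests for which $d\oplus y$ is not fully revealed contribute at most $2\zeta$, by (U1). If one of the other tests excludes the value, call $y$ \emph{blocked}.

A blocking $d$ cannot be an untainted key. If it were, then $d=y$ or $d\oplus y\in\cD$, while $z$ is $v$ or an earlier bin. This contradicts $\cG$ or the fact that $v$ is not linked to an earlier bin. So by (U3), at most $\zeta n^{1-\delta}$ keys are blocked between two consecutive finds.

Thus all but $3\zeta n$ of the tests $h_j(y)=v$ are positive with conditional probability $(1\pm2\zeta)/n$. Every key found without an abort obeys (U1). Multiplying, each list arises without an abort with at most $1+n^{-\rho/2}$ times its ideal probability. An abort, followed by an ideal list, adds at most $n^{-\rho/2}$ to this factor. Finally $(1+2n^{-\rho/2})^{n^\delta}\le1+n^{-\delta}$, which proves (a).

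\textbf{Starting from keys.} Draw the keys one at a time, count each as found, and screen it under $h_{1-i}$ only. Treat it as an abort if it is heavy, was tainted, or has a positive screening test. Since the key is uniform and $|X|\ge n$, (U1) and (U3) bound this probability by $n^{-\rho/2}$. Then reveal the prescribed values under $h_i$. The argument above made no assumption on the revealed light values, and it used the screening of $x$ only in the table being entered. So it applies unchanged.
\end{proof}

In the next two proofs, a \emph{group} consists of the keys with the same first light character, and its \emph{class} is the position of that character. Condition on all values except those of the light characters in position $i$. The groups of class $i$ then become independent, uniformly random translates of fixed graphs.

\begin{proof}[Proof of Lemma~\ref{lem:balanced}]
Fix a pair of bins, and expand the fourth central moment of the number of balls joining them. A term vanishes if one of its four keys has a character that is in none of the other three. In all other terms the keys have empty symmetric difference. By Lemma~\ref{lem:known}(c), the moment is $O(K^2n^2)$. So all $n^2$ counts are within $K/(100n)$ of $K/n$ with probability $1-O(n^8/K^2)$, and then the interval is balanced.

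Now let $K=\lceil\log^2n\rceil$, and define heavy characters with respect to this interval. By Lemma~\ref{lem:known}(a), whp every group, and the set of heavy keys, has maximum degree $O(1)$. This property is invariant under translation. For each class, apply Lemma~\ref{lem:matrix} to the edge-count matrices of the groups, and to their diagonal degree matrices. Bounding norms by row sums gives $b=O(1)$ and $V=O(K)$. The deviations are $O(\sqrt{K\log n}+\log n)=o(K)$.
\end{proof}

For Lemma~\ref{lem:mixing} the degree can be constant, so we must remove the factor $\log n$ from this argument.

\begin{lemma}\label{lem:signed}
Consider an edge-coloured graph with $n^{O(1)}$ edges and maximum degree at most $D$, where $D\ge2$. Let $j\ge14$ satisfy $D^j\ge\log^{10}n$. Suppose that the edges within distance $2j+2$ of any edge form a tree with distinct colours. Give each colour an independent random sign, and let $S$ be the signed adjacency matrix. Then $\E\|S\|=O(D^{0.8})$.
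\end{lemma}
\begin{proof}
Let $W_0$ be the non-backtracking matrix on directed edges, with $W_0(e',e)=1$ if $e'$ continues $e$ without reversing it. Let $\Sigma$ be the diagonal matrix of signs, and put $W=W_0\Sigma$. Choose a uniformly random set $F$ of colours, and split $\Sigma=\Sigma_F+\Sigma_{\bar F}$ accordingly. A non-backtracking walk of $2j+1$ edges has distinct colours, so
\[
W^{2j+1}=2^{2j+1}\,\E_F[P_2\Sigma_FP_1],\qquad P_1=(W_0\Sigma_{\bar F})^j,\qquad P_2=P_1W_0 .
\]
The entries of $P_1$ and $P_2$ are in $\{0,\pm1\}$, with at most $D^{j+1}$ nonzero entries in each row and column.

Let $\Pi_\alpha$ project onto the directed edges of colour $\alpha$. By the hypothesis, the rows of $\Pi_\alpha P_1$ have disjoint supports, and so do the columns of $P_2\Pi_\alpha$. Both matrices thus have squared norm at most $D^{j+1}$. For $M_\alpha=P_2\Pi_\alpha P_1$ we get $\sum M_\alpha M_\alpha^\top\preceq D^{j+1}P_2P_2^\top\preceq D^{3(j+1)}I$, and likewise for the transposes. Applying Lemma~\ref{lem:matrix} to the signs of the colours in $F$,
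\[\E\|W^{2j+1}\|=O\bigl(4^j\sqrt{\log n}\,D^{1.5(j+1)}\bigr)=O\bigl(4^jD^{0.8(2j+1)}\bigr).\]
So the spectral radius $r$ of $W$ has expectation $O(D^{0.8})$.

We finish with the Ihara--Bass argument. Let $\mathrm{Deg}$ be the degree matrix, and let $x$ be real with $|x|<1$. If $I-xS+x^2(\mathrm{Deg}-I)$ has a null vector $g\neq0$, then $\phi(u\to v)=g(u)-xS_{uv}g(v)$ is nonzero and satisfies $xW\phi=\phi$. So this symmetric matrix is nonsingular for $|x|<1/\max\{r,\sqrt D\}$, and by continuity it is positive definite there. Hence $\|S\|\le2\max\{r,\sqrt D\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mixing}]
Condition on heavy values satisfying $\cG$, and fix the interval. Let $e(S_0,S_1)$ count its balls between sets $S_0$ and $S_1$ in the two tables. Put
\[
\Phi_s=\max_{|S_0|,|S_1|\le s}\Bigl|e(S_0,S_1)-\frac{K|S_0||S_1|}n\Bigr|,\qquad
\Psi=\sum_v(K-K^{0.9}-\deg v)^+ .
\]
Let $D=2K$, and take the least $j$ allowed in Lemma~\ref{lem:signed}, so that $D^j=\log^{O(1)}n$. Consider the subgraph induced by the bins of degree at most $D$. Call one of its edges \emph{regular} if the edges of the subgraph within distance $2j+2$ of it form a tree of pairwise unrelated keys.

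Explore this subgraph to depth $2j+4$ from a uniform root, which opens $\log^{O(1)}n$ bins. If nothing is lost, all edges of the subgraph at the root are regular. In the ideal tree, the expected number of these edges is at least $K(1-2e^{-K/3})$. So by Lemma~\ref{lem:explore}, the expected number of balls that are not regular is $O(Kn(e^{-K/3}+n^{-\delta}))$. In the same way, $\E\Psi=O(Kn(e^{-K^{0.8}/2}+n^{-\delta}))$.

Discard the heavy keys, and treat each class separately. Its groups are conditionally independent, and every key is uniform. By symmetrization, its expected contribution to $\Phi_s$ is at most twice the expected maximum of $|e(S_0,S_1)|$ when every group is given a random sign. The regular edges contribute at most $s\|S\|$ to this maximum, where $S$ is their signed adjacency matrix. By Lemma~\ref{lem:signed}, $\E\Phi_s=O(K^{0.8}s+nK^{-4})$. Also $\E\Psi=O(nK^{-4})$.

Changing the values of a light character changes $\Phi_s$ and $\Psi$ by at most twice its frequency. The squared frequencies sum to $O(Kn^{2-\rho})$. By McDiarmid's inequality, whp the same bounds hold for $\Phi_s$ and $\Psi$ themselves, for all $s$ and all intervals.

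Now let $e(S)$ count the balls with both bins in $S$. If $\sigma\le\frac12$, then
\[e(S)/(Kn)\le\sigma^2+O(K^{-0.2}\sigma+K^{-5}).\]
If $\sigma>\frac12$, let $\bar S$ be the complement and use $e(S)=Kn-\sum_{v\in\bar S}\deg v+e(\bar S)$. This gives
\[e(S)/(Kn)\le\sigma^2+O(K^{-0.1}(1-\sigma)+K^{-5}).\]
Both bounds imply the claim when $K_0$ is large.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
Choose a uniformly random set $F$ of light characters. Call a ball \emph{old} if it has no character in $F$. For $\alpha\in F$, let group $\alpha$ consist of the balls of interval $41$ whose only character in $F$ is $\alpha$. Condition on $F$ and on the values of all characters outside $F$. The old balls are then fixed, and the groups are independent.

Let $P_1(u,w)=R^{-40}$ if there is a walk from $w$ to $u$ that uses one old ball from each of the intervals $1,\dots,40$ in order, and that avoids the bins meeting more than $2R$ old balls in some interval. Let $P_1(u,w)=0$ otherwise. Define $P_2$ likewise for the intervals $42,\dots,81$. Both matrices have row and column sums at most $2^{40}$. Their rows and columns therefore have squared norm at most $\xi=(2/R)^{40}$.

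Call a ball of group $\alpha$ \emph{isolated} if no other ball of the group has an endpoint within distance $80$ of its endpoints, in the graph of old balls of the stage. The isolated balls of the group form a matching. Let $N_\alpha$ be its adjacency matrix, let $\Pi_\alpha=N_\alpha^2$ project onto its endpoints, and put $M_\alpha=R^{-1}P_2N_\alpha P_1$. The matrices $M_\alpha$ are independent.

By isolation and bipartiteness, the rows of $\Pi_\alpha P_1$ have disjoint supports, and so do the columns of $P_2\Pi_\alpha$. Hence
\[
\|M_\alpha\|\le\xi,\qquad M_\alpha M_\alpha^\top\preceq\xi R^{-2}P_2\Pi_\alpha P_2^\top,\qquad M_\alpha^\top M_\alpha\preceq\xi R^{-2}P_1^\top\Pi_\alpha P_1 .
\]
Every ball of a group is uniform. So $\sum\E\Pi_\alpha\preceq RI$, and all entries of $\sum\E M_\alpha$ are $O(1/n)$. By Lemma~\ref{lem:matrix}, $U_F=\sum(M_\alpha-\E M_\alpha)$ satisfies $\|U_F\|^2=O(\xi\log n)=O(\log^{-7}n)$ whp. Since $\|U_F\|$ is always at most $n^{O(1)}$, Markov's inequality shows that whp the hash functions satisfy $\E_F\|U_F\|^2=O(\log^{-7}n)$.

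Fix such hash functions, and consider a good route of length $81$. Its keys are unrelated and not heavy. With probability at least $2^{-81c}$ over $F$, its middle ball has exactly one character in $F$ and its other balls are old. By genericity, the middle ball is then isolated, and no other good route has the same ends and the same middle step. Therefore, coordinate by coordinate,
\[
r_A\le2^{81c}\,\E_F\sum_\alpha M_\alpha\one_A\le O(|A|/N)+2^{81c}\,\E_F|U_F\one_A| .
\]
Choose $C_1$ so that the first term is at most $(C_1-1)\sigma$. Using $(x-\sigma)^+\le x^2/\sigma$ and Jensen's inequality,
\[
\sum_u(r_A(u)-C_1\sigma)^+=O\bigl(|A|\,\E_F\|U_F\|^2/\Delta\bigr)=O(|A|/\log n).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKT} A. Aamand, M. B. T. Knudsen, and M. Thorup, \emph{Power of $d$ choices with simple tabulation}, ICALP 2018.
\bibitem{ABKU} Y. Azar, A. Z. Broder, A. R. Karlin, and E. Upfal, \emph{Balanced allocations}, SIAM J. Comput. 29 (1999).
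\bibitem{BCSV} P. Berenbrink, A. Czumaj, A. Steger, and B. V\"ocking, \emph{Balanced allocations: the heavily loaded case}, SIAM J. Comput. 35 (2006).
\bibitem{BL} Y. Bilu and N. Linial, \emph{Lifts, discrepancy and nearly optimal spectral gap}, Combinatorica 26 (2006).
\bibitem{Chen} X. Chen, \emph{Derandomized balanced allocation}, SODA 2019.
\bibitem{DKRT15} S. Dahlgaard, M. B. T. Knudsen, E. Rotenberg, and M. Thorup, \emph{Hashing for statistics over $k$-partitions}, FOCS 2015.
\bibitem{DKRT} S. Dahlgaard, M. B. T. Knudsen, E. Rotenberg, and M. Thorup, \emph{The power of two choices with simple tabulation}, SODA 2016; arXiv:1407.6846.
\bibitem{LM} M. J. Luczak and C. McDiarmid, \emph{On the power of two choices: balls and bins in continuous time}, Ann. Appl. Probab. 15 (2005).
\bibitem{Mitz} M. Mitzenmacher, \emph{Studying balanced allocations with differential equations}, Combin. Probab. Comput. 8 (1999).
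\bibitem{MOP} S. Mohanty, R. O'Donnell, and P. Paredes, \emph{Explicit near-Ramanujan graphs of every degree}, STOC 2020.
\bibitem{PT} M. P\v{a}tra\c{s}cu and M. Thorup, \emph{The power of simple tabulation hashing}, J. ACM 59 (2012).
\bibitem{PTW} Y. Peres, K. Talwar, and U. Wieder, \emph{Graphical balanced allocations and the $(1+\beta)$-choice process}, Random Structures Algorithms 47 (2015).
\bibitem{RRW} O. Reingold, R. D. Rothblum, and U. Wieder, \emph{Pseudorandom graphs in data structures}, ICALP 2014.
\bibitem{RVW} O. Reingold, S. Vadhan, and A. Wigderson, \emph{Entropy waves, the zig-zag graph product, and new constant-degree expanders}, Ann. of Math. 155 (2002).
\bibitem{TW} K. Talwar and U. Wieder, \emph{Balanced allocations: a simple proof for the heavily loaded case}, ICALP 2014.
\bibitem{Tropp} J. A. Tropp, \emph{An introduction to matrix concentration inequalities}, Found. Trends Mach. Learn. 8 (2015).
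\bibitem{Woelfel} P. Woelfel, \emph{Asymmetric balanced allocation with simple hash functions}, SODA 2006.
\bibitem{Zobrist} A. L. Zobrist, \emph{A new hashing method with application for game playing}, Tech. Report 88, University of Wisconsin, 1970.
\end{thebibliography}

\end{document}
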